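\documentclass[10pt]{amsart}
\usepackage[hmargin=0.9in,height=8.8in]{geometry}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\eps}{\varepsilon}
\newcommand{\oX}{\overline{X}}
\newcommand{\uX}{\underline{X}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Analyticity of the optimal exercise boundary]{Analyticity of the optimal exercise boundary of\\ American options for L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

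\begin{abstract}
We prove that the exercise boundary of the American put is real analytic before maturity in every exponential L\'evy model with a Brownian component. No regularity is required of the jumps, whose activity and variation may be infinite. The same conclusion holds for pure jump models of order greater than one, such as CGMY with $Y>1$. Bayraktar and Xing had obtained continuous differentiability for jumps of finite activity, and infinite differentiability for smooth jump densities. We also show that the boundary is locally Lipschitz in every exponential L\'evy model. This is optimal: it can have a corner, and it can fail to be $C^{1,\eps}$ for all $\eps>0$ even when the paths have unbounded variation.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a real L\'evy process with $X_0=0$ and generator $\L$, defined on a complete probability space. We write $\E e^{i\theta X_t}=e^{-t\psi(\theta)}$, where
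\begin{equation}\label{eq:LK}
\psi(\theta)=\tfrac12\sigma^2\theta^2-i\mu_0\theta+\int_\R\big(1-e^{i\theta z}+i\theta z1_{\{|z|\le1\}}\big)\,\nu(dz).
\end{equation}
The stock price is $e^{x+X_t}$, the interest rate is $r>0$ and the dividend rate is $q\ge0$. Our standing assumption is the martingale condition
\begin{equation}\label{eq:mart}
\E e^{X_t}=e^{(r-q)t}.
\end{equation}
We normalize the strike to $1$ and put $g(x)=(1-e^x)^+$. With time $t$ left to maturity, the price of the American put and its (logarithmic) exercise boundary are
\[
u(x,t)=\sup_{\tau\le t}\E\big[e^{-r\tau}g(x+X_\tau)\big],\qquad b(t)=\sup\{x: u(x,t)=1-e^x\},
\]
where $\tau$ runs over the stopping times of $X$. Our main goal is to prove that \emph{$b$ is real analytic on $(0,\infty)$} whenever there are $\alpha>1$ and $c,C>0$ with
\begin{equation}\tag{H}\label{H}
\Re\psi(\theta)\ge c|\theta|^\alpha\quad\text{and}\quad|\Im\psi(\theta)|\le C\Re\psi(\theta)\qquad\text{for all large real }|\theta|.
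\end{equation}
Since $\psi(\theta)/\theta^2\to\sigma^2/2$, condition \eqref{H} holds for \emph{every} L\'evy measure when $\sigma>0$. It also holds when $\sigma=0$ and $\nu$ has a density comparable to $|z|^{-1-Y}$ near the origin with $1<Y<2$, as in the CGMY model.

Continuity of $b$ was proved in \cite{Pham,YJB} for jump diffusions and in \cite{LM} for exponential L\'evy models. For $\sigma>0$ and finite $\nu$, Yang, Jiang and Bian \cite{YJB} obtained $b\in C^1$ under a restriction on the parameters. The work closest to ours is that of Bayraktar and Xing \cite{BX}. They removed this restriction, keeping a mild condition on the support of $\nu$. They also proved $b\in C^\infty$ when $\nu$ has a density that is smooth on the negative half-line with bounded derivatives; each additional derivative of $b$ costs two derivatives of the density in their argument. Without jumps, analyticity for the one-dimensional Stefan problem is due to Friedman \cite{Fr}, and there are probabilistic proofs of Lipschitz and $C^1$ regularity of stopping boundaries \cite{DS,DL}.

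For pure jump operators the available results concern stable-like kernels and smooth obstacles, in any dimension. Near regular points the free boundary is $C^{1,\eps}$ \cite{BFR,RT,FRS}. For symmetric stable operators of order greater than one, Kukuljan \cite{Ku} improved this to $C^{2,\eps}$ in the parabolic H\"older scale and left $C^\infty$ regularity as an open problem. Our theorem answers the corresponding question for the put on one asset, at every boundary point, and with no symmetry or smoothness of the kernel.

One would like to drop \eqref{H} altogether, or to replace it by unbounded variation of the paths. We show that both statements are false. What is true for all models is that $b$ is locally Lipschitz. We do not settle the higher regularity in particular models of order at most one, such as the normal inverse Gaussian and variance gamma models; for these we obtain only the Lipschitz bound.

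Two difficulties have to be overcome. First, $u$ need not be smooth in the continuation region, because the jumps carry its boundary singularity into the interior. We therefore work in the frame that moves with the boundary, as in \cite{BX}, but never ask for more than a little spatial regularity. Second, for general $\nu$ we do not know the rate at which $\partial_tu$ vanishes at the boundary, so there is no Stefan condition to start from. We obtain one by removing a Wiener--Hopf factor from $u$. This produces a function that crosses zero at $b(t)$ with a positive slope, and it turns the problem into a semilinear evolution equation on a half-line. The Wiener--Hopf factorization was applied to perpetual options in \cite{Mo,BL} and to time discretizations of the put in \cite{Le}. Its use for inverting operators in Sobolev spaces on a half-line is classical \cite{Es}, as is the method of solving semilinear equations in complex time.

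Section~\ref{sec:value} collects properties of $u$, and Section~\ref{sec:lip} proves the Lipschitz bound. Under \eqref{H}, we derive an equation for $b'$ in Section~\ref{sec:C1} and prove analyticity in Section~\ref{sec:an}. Section~\ref{sec:ex} contains the counterexamples. In Section~\ref{sec:loc} we remove the density assumption of \cite{BX} from their $C^\infty$ result for a local volatility as well. The estimates for the Wiener--Hopf factors are proved in the Appendix. The main results are Theorems~\ref{thm:lip}, \ref{thm:an} and \ref{thm:ex}.

\section{Properties of the value function}\label{sec:value}

In this section and the next we assume only \eqref{eq:mart}. The letters $c,C$ denote positive constants that may change from line to line.

The function $u$ is continuous, takes values in $[0,1]$, is $1$-Lipschitz in $x$ and is nondecreasing in $t$. Put $U=u+e^x-1\ge0$. By \eqref{eq:mart} and optional sampling,
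\begin{equation}\label{eq:U}
U(x,t)=\sup_{\tau\le t}\E\Big[e^{-r\tau}(e^{x+X_\tau}-1)^++\int_0^\tau e^{-rs}(qe^{x+X_s}-r)\,ds\Big].
\end{equation}
Thus $U$ is nondecreasing in both variables, $U(x,t)=0$ exactly when $x\le b(t)$, and $b$ is nonincreasing. Let $\oX$ and $\uX$ be the supremum and the infimum of $X$ up to an independent exponential time of rate $r$. By \cite{Mo}, the perpetual put is worth $1-e^x$ for $x\le b_\infty:=\log\E e^{\uX}$. Hence $b_\infty\le b(t)\le0$. Define
\[
\tau_{x,t}=\inf\{s\in[0,t):x+X_s\le b(t-s)\}\wedge t .
\]
By the general theory of optimal stopping \cite[Chapter I]{PS}, the process $e^{-rs}u(x+X_s,t-s)$, $0\le s\le t$, is a supermartingale, and it is a martingale until the first time that $u=g$. If that time precedes $\tau_{x,t}$, the process is then zero and stays zero. So it is a martingale until $\tau_{x,t}$, and $\tau_{x,t}$ is optimal.

Fix $h>0$ and let $D(x,t)=u(x,t+h)-u(x,t)$. Stop the processes for the maturities $t+h$ and $t$ at time $\tau_{x,t+h}\wedge s$. Since $D(x,t)=0$ for $x\le b(t+h)$, we get
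\begin{equation}\label{eq:D}
0\le D(x,t)\le e^{-rs}\,\E\big[D(x+X_s,t-s);\ \tau_{x,t+h}\ge s\big],\qquad0\le s\le t .
\end{equation}

\begin{lemma}\label{lem:time}
For $x\in\R$, $t>0$ and $0<h\le1$, we have $u(x,t+h)-u(x,t)\le C(1+t^{-1/2})h$.
\end{lemma}

\begin{proof}
The process $(1-e^{-rs+x+X_s})^+$ is a submartingale. It dominates $e^{-rs}g(x+X_s)$ and exceeds it by at most $rs$. Hence $u(x,h)\le\E g(x+X_h)+rh$, and \eqref{eq:D} with $s=t$ gives
\[
D(x,t)\le rh+e^{-rt}\big(\E g(x+X_{t+h})-\E g(x+X_t)\big).
\]
Let $X'$ be $X$ with its jumps of modulus greater than one removed. Discarding such jumps in $(t,t+h]$ changes the last difference by at most $Ch$. Let $n=\lfloor t/h\rfloor+1$, let $Z_1,\dots,Z_n$ be the increments of $X'$ over the last $n$ intervals of length $h$ in $[0,t+h]$, and let $Z=\sum_iZ_i$. After conditioning on the rest of the path, we have to bound $\E[g(y+Z)-g(y+Z-Z_n)]$ uniformly in $y$.

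The function $g(x)+x^2/2$ is convex, so $g(x)-g(x-z)\le g'(x)z+z^2/2$, where the right derivative satisfies $|g'|\le1$. As the $Z_i$ are exchangeable,
\[
\E[g(y+Z)-g(y+Z-Z_n)]=\frac1n\sum_{i=1}^n\E[g(y+Z)-g(y+Z-Z_i)]\le\frac{\E|Z|}{n}+\frac12\E Z_1^2 .
\]
Finally, $\E|Z|\le C(\sqrt{nh}+nh)$, $\E Z_1^2\le Ch$ and $nh\ge t$.
\end{proof}

The next lemma is the variational inequality for $u$ (compare \cite{LM}), with a bound on its right side.

\begin{lemma}\label{lem:H}
The distribution $\cH=\partial_tu+(r-\L)u$ on $\R\times(0,\infty)$ is a function, and $0\le\cH\le r1_{\{x\le b(t)\}}$.
\end{lemma}

\begin{proof}
Let $d_h(x,t)=u(x,t)-e^{-rh}\E u(x+X_h,t-h)\ge0$. Then $d_h/h\to\cH$ as distributions. The process
\[
\mathcal M_s=e^{-rs}U(x+X_s,t-s)+\int_0^se^{-rv}(qe^{x+X_v}-r)\,dv
\]
differs from $e^{-rs}u(x+X_s,t-s)$ by a martingale. With $\tau=\tau_{x,t}$, we have $U\ge0$ always and $U=0$ at time $\tau$ on $\{\tau<h\}$. Therefore $d_h=\E[\mathcal M_{\tau\wedge h}-\mathcal M_h]\le rh\,\P(\tau<h)$. If $x>b(t)$, then $\tau>0$ almost surely, so this probability tends to zero.
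\end{proof}

\section{The free boundary is Lipschitz continuous}\label{sec:lip}

We compare both derivatives of $U$ with
\[
\Theta(x,t)=\E\big[1-e^{-r\tau_{x,t}}\big].
\]
A comparison of this kind was made for diffusions in \cite{DS}.

\begin{lemma}\label{lem:Theta}
For every $\eps>0$,
\begin{equation}\label{eq:shift}
U(x+\eps,t)\ge e^\eps U(x,t)+(e^\eps-1)\Theta(x,t).
\end{equation}
Moreover $\partial_xU\ge\Theta$ and $\partial_tU\le C(1+t^{-3/2})\Theta$ wherever the respective derivative exists.
\end{lemma}

\begin{proof}
Use $\tau_{x,t}$ in \eqref{eq:U} for the starting point $x+\eps$. Since $(e^{y+\eps}-1)^+\ge e^\eps(e^y-1)^+$ and $qe^{y+\eps}-r=e^\eps(qe^y-r)+r(e^\eps-1)$, we obtain \eqref{eq:shift}, and hence the bound on $\partial_xU$. Next apply \eqref{eq:D} with $t-h$ in place of $t$ and $s=t/2$. For small $h$, Lemma~\ref{lem:time} gives
\[
U(x,t)-U(x,t-h)\le C(1+t^{-1/2})\,h\,\P(\tau_{x,t}\ge t/2)\le\frac{C(1+t^{-1/2})}{1-e^{-rt/2}}\,h\,\Theta(x,t).\qedhere
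\]
\end{proof}

\begin{theorem}\label{thm:lip}
In every model satisfying \eqref{eq:mart},
\[
0\le b(t)-b(t+h)\le C(1+t^{-3/2})\,h,\qquad t,h>0 .
\]
\end{theorem}

\begin{proof}
Fix $t$ and let $\Lambda=C(1+t^{-3/2})$. On $\R\times[t,\infty)$ the function $U$ is locally Lipschitz, and $\partial_tU\le\Lambda\partial_xU$ almost everywhere by Lemma~\ref{lem:Theta}. So $h\mapsto U(x-\Lambda h,t+h)$ is nonincreasing for almost every $x$, and by continuity for every $x$. Taking $x=b(t)$ gives $U(b(t)-\Lambda h,t+h)=0$.
\end{proof}

\section{The free boundary is continuously differentiable}\label{sec:C1}

In this section and the next we assume \eqref{H}. Decreasing $\alpha$ if necessary, we write $\alpha=1+\delta$ with $0<\delta<1/2$. Let
\[
\Pi_+f(x)=\E f(x+\oX),\qquad\Pi_-f(x)=\E f(x+\uX),\qquad Rf(x)=\int_0^\infty e^{-rt}\,\E f(x+X_t)\,dt .
\]
We use the following parts of the Wiener--Hopf factorization (see \cite[Chapter VI]{Be} or \cite[Chapter 6]{Ky}). First, $\Pi_+\Pi_-=\Pi_-\Pi_+=rR$. Second, the inverse of $\Pi_-$ has the form
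\begin{equation}\label{eq:inv}
f\mapsto c_0f+c_1f'+\int_{(0,\infty)}\big(f-f(\cdot-z)\big)\,\Upsilon(dz),
\end{equation}
where $\Upsilon$ is the L\'evy measure of a subordinator. Third, for $k>0$,
\begin{equation}\label{eq:Spitzer}
\log\E e^{k\uX}=\int_0^\infty e^{-rs}\,\E\big[e^{k(X_s\wedge0)}-1\big]\frac{ds}s .
\end{equation}
By \eqref{eq:mart}, the function $a=r+\psi$ extends to the line $\Gamma=\R-i/2$.

\begin{lemma}\label{lem:symbol}
\emph{(i)} There is $\omega_0>0$ such that $|a(\theta)|\ge c|\theta|^\alpha$, $|\arg a(\theta)|\le\frac\pi2-2\omega_0$ and $|a'(\theta)|\le C|\theta|$ on $\Gamma$.

\emph{(ii)} $\P(\oX\le h)\le Ch^\delta$ for $h>0$.
\end{lemma}

\begin{proof}
See Appendix~\ref{app:1}.
\end{proof}

\subsection{An auxiliary function}
By Lemma~\ref{lem:time}, $\partial_tu$ is bounded for $t$ away from zero. So we can define, almost everywhere,
\[
\Phi(x,t)=e^{x-b_\infty}-1-r^{-1}\Pi_+\partial_tu(x,t).
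\]

\begin{lemma}\label{lem:Phi}
For almost every $t$,
\begin{equation}\label{eq:UPhi}
U(\cdot,t)=\Pi_-\big(\Phi(\cdot,t)1_{(b(t),\infty)}\big),
\end{equation}
and
\begin{equation}\label{eq:left}
|\Phi(x,t)|\le C(b(t)-x)^\delta\qquad\text{for almost every }x<b(t).
\end{equation}
\end{lemma}

\begin{proof}
For almost every $t$, Lemma~\ref{lem:H} gives $(r-\L)u=\cH-\partial_tu$, where $u$ and the right side are bounded functions of $x$. Hence $u=R(\cH-\partial_tu)$. Also $1-e^x=\Pi_-(1-e^{x-b_\infty})$ by the definition of $b_\infty$. Subtracting,
\[
U=\Pi_-Y,\qquad Y=\Phi+r^{-1}\Pi_+\cH .
\]
The value of \eqref{eq:inv} at a point involves only the values of $f$ to the left of that point. Since $U$ vanishes on $(-\infty,b(t)]$, so does $Y$, almost everywhere. By Lemma~\ref{lem:H}, $0\le r^{-1}\Pi_+\cH(x,t)\le\P(\oX\le b(t)-x)$. For $x>b(t)$ this gives $Y=\Phi$. For $x<b(t)$ it gives \eqref{eq:left}, by Lemma~\ref{lem:symbol}(ii).
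\end{proof}

\subsection{A linear equation on the half-line}
Let $\mathbb H^\gamma$ be the space of complex distributions $f$ with $e^{-x/2}f\in H^\gamma(\R)$. Convolution operators act on it as Fourier multipliers on the line $\Gamma$, and $R$ has the symbol $1/a$. Let $\X^\gamma$ be the space of restrictions to $(0,\infty)$ of elements of $\mathbb H^\gamma$, with the quotient norm $\|\cdot\|_\gamma$.

For $|\gamma|<1/2$, multiplication by $1_+=1_{(0,\infty)}$ is bounded on $\mathbb H^\gamma$, and we extend elements of $\X^\gamma$ by zero. For $\gamma>1/2$, the boundary value $f(0)$ is a bounded functional on $\X^\gamma$. Define
\[
My=(Ry)|_{(0,\infty)},\qquad Ny=(Ry)'|_{(0,\infty)} .
\]
By Lemma~\ref{lem:symbol}(i), the following maps are bounded for $|\gamma|<1/2$:
\begin{equation}\label{eq:MN}
R:\X^\gamma\to\mathbb H^{\gamma+1+\delta},\qquad M:\X^\gamma\to\X^{\gamma+1+\delta},\qquad N:\X^\gamma\to\X^{\gamma+\delta}.
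\end{equation}

\begin{proposition}\label{prop:K}
Let $-1/2<\gamma_1\le1$. The following statement holds for every $\gamma<\gamma_1$ with $|\gamma|<1/2$. If $\gamma_1>1/2$, it also holds for some $\gamma\in(1/2,\gamma_1)$.

There are $\eta,\omega\in(0,1)$ and a holomorphic family of operators $\K(t):\X^{\gamma_1}\to\X^\gamma$, $|\arg t|<\omega/2$, with
\[
\|\K(t)\|\le C|t|^{\eta-1},
\]
that has the following property. Suppose that $y\in L^\infty(0,T;\X^{\gamma_0})$ for some $\gamma_0>-1/2$, that $F\in L^\infty(0,T;\X^{\gamma_1})$, and that their extensions by zero to $t<0$ satisfy $y+\partial_tMy=F$ for $t<T$ in the sense of distributions. Then
\[
y(t)=\int_0^t\K(t-s)F(s)\,ds\qquad\text{for almost every }t\in(0,T).
\]
\end{proposition}

\begin{proof}
See Appendix~\ref{app:2}.
\end{proof}

We now pass to the coordinate $\xi=x-b(t)$. The function $y$ in the next lemma plays the role of $\Pi_-^{-1}\partial_tu$.

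\begin{lemma}\label{lem:y}
There are $\gamma_*\in(\frac12,\frac12+\delta)$ and a continuous map $y:(0,\infty)\to\X^{\gamma_*}$ such that
\begin{gather}
y+\partial_tMy=b'(t)Ny,\label{eq:y}\\
\Phi(\xi+b(t),t)=\varphi(\xi,t):=e^{\xi+b(t)-b_\infty}-1-Ry(\xi,t)\quad\text{a.e. on }\R\times(0,\infty).\label{eq:phi}
\end{gather}
\end{lemma}

\begin{proof}
All bounds below are locally uniform in $t>0$. By Theorem~\ref{thm:lip}, $b'$ is locally bounded.

\textbf{Step 1.} Let $Y=\Phi1_{\{x>b(t)\}}$, and write $f^h(x,t)=(f(x,t)-f(x,t-h))/h$ for $f=Y,U,\Phi$. For fixed $h>0$, the function $Y^h$ is bounded and vanishes for $x\le b(t)$. By \eqref{eq:UPhi},
\[
RY^h=r^{-1}\Pi_+U^h .
\]
So $RY^h$ is Lipschitz in $(x,t)$, it is bounded uniformly in $h$, and $\partial_tRY^h=-\Phi^h$. For $x>b(t)$ we have $Y^h=\Phi^h+E^h$, where
\[
E^h(x,t)=h^{-1}\Phi(x,t-h)\,1_{\{b(t)<x\le b(t-h)\}} .
\]
Let $y^h(\xi,t)=Y^h(\xi+b(t),t)$ and $e^h(\xi,t)=E^h(\xi+b(t),t)$. Since $R$ commutes with translations, the chain rule gives
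\begin{equation}\label{eq:yh}
y^h+\partial_tMy^h=b'Ny^h+e^h\qquad(\xi>0).
\end{equation}
By \eqref{eq:left} and Theorem~\ref{thm:lip}, $e^h$ is supported in $[0,Ch]$ and $|e^h|\le Ch^{\delta-1}$. Put $\gamma_1=-\frac12+\frac\delta2$ and $\frac1p=1-\frac\delta2$. The Sobolev embedding $L^p\subset H^{\gamma_1}$ yields
\[
\|e^h\|_{\gamma_1}\le Ch^{\delta-1+1/p}=Ch^{\delta/2}.
\]

\textbf{Step 2.} Let $\gamma=-\frac12+\frac\delta4$ and $\chi\in C_c^\infty(0,\infty)$. By \eqref{eq:yh},
\[
\chi y^h+\partial_tM(\chi y^h)=b'N(\chi y^h)+\chi'My^h+\chi e^h .
\]
The last two terms are bounded in $\X^{\gamma_1}$ uniformly in $h$, and $N$ maps $\X^\gamma$ into $\X^{\gamma_1}$. Proposition~\ref{prop:K} therefore gives
\[
\|\chi y^h(t)\|_\gamma\le C\int_0^t(t-s)^{\eta-1}\big(1+\|\chi y^h(s)\|_\gamma\big)\,ds .
\]
By the singular Gronwall inequality \cite[Lemma 7.1.1]{He}, $y^h$ is bounded in $L^\infty_{\rm loc}(\X^\gamma)$ as $h\to0$. Let $y$ be a weak-$*$ limit along a sequence. It satisfies \eqref{eq:y} because $e^h\to0$. It satisfies \eqref{eq:phi} because $U^h\to\partial_tu$ boundedly and almost everywhere.

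\textbf{Step 3.} Suppose that $y\in L^\infty_{\rm loc}(\X^\gamma)$ for some $|\gamma|<1/2$. By \eqref{eq:y} and \eqref{eq:MN},
\[
\chi y+\partial_tM(\chi y)=\chi b'Ny+\chi'My\in L^\infty(\X^{\gamma+\delta}).
\]
So Proposition~\ref{prop:K} gives $y\in L^\infty_{\rm loc}(\X^{\gamma'})$ for every $\gamma'<\min(\gamma+\delta,\frac12)$. After finitely many repetitions we have $\gamma+\delta>1/2$. One more application represents $\chi y$ as the convolution of a locally integrable kernel with a bounded function, with values in $\X^{\gamma_*}$ for some $\gamma_*\in(\frac12,\gamma+\delta)$. Such a convolution is continuous in $t$.
\end{proof}

\subsection{The equation for the free boundary}
By \eqref{eq:MN} with $\gamma$ close to $1/2$, the functions $\varphi$ and $\partial_\xi\varphi$ are continuous on $\R\times(0,\infty)$, and $|\varphi|\le Ce^\xi$ for $\xi\ge0$.

\begin{lemma}\label{lem:nondeg}
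For every $t>0$ we have $\varphi(0,t)=0$ and $\partial_\xi\varphi(0,t)>0$.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{eq:left} and continuity. By continuity again, \eqref{eq:UPhi} gives $U(\cdot+b(t),t)=\Pi_-(1_+\varphi(\cdot,t))$ for every $t$. Fix $t$ and take Laplace transforms in $\xi$. As $k\to\infty$,
\begin{equation}\label{eq:lap1}
k^2\int_0^\infty e^{-k\xi}U(\xi+b(t),t)\,d\xi=\E e^{k\uX}\;k^2\int_0^\infty e^{-k\xi}\varphi(\xi,t)\,d\xi=\E e^{k\uX}\big(\partial_\xi\varphi(0,t)+o(1)\big).
\end{equation}
Let $\Lambda$ be a Lipschitz constant of $b$ on $[t/2,t]$, let $X'_s=X_s-\Lambda s$, and let $\tau'=\inf\{s:\xi+X'_s\le0\}$. Then $\tau_{\xi+b(t),t}\ge\tau'\wedge(t/2)$. By Lemma~\ref{lem:Theta}, for almost every $\xi>0$,
\[
\partial_xU(\xi+b(t),t)\ge(1-e^{-rt/2})\,\E[1-e^{-r\tau'}]\ge c\,\P(\xi+\underline{X'}>0).
\]
After an integration by parts, the left side of \eqref{eq:lap1} is therefore at least $c\,\E e^{k\underline{X'}}$.

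It remains to compare the two exponential moments. By \eqref{H} and Fourier inversion, $X_s$ has a density bounded by $C(1+s^{-1/\alpha})$. The function $f_k(x)=e^{k(x\wedge0)}$ increases from $0$ to $1$, so $\int_\R(f_k(x)-f_k(x-\Lambda s))\,dx=\Lambda s$. Hence \eqref{eq:Spitzer} gives
\[
\log\frac{\E e^{k\uX}}{\E e^{k\underline{X'}}}=\int_0^\infty e^{-rs}\,\E\big[f_k(X_s)-f_k(X_s-\Lambda s)\big]\frac{ds}s\le C\Lambda\int_0^\infty e^{-rs}(1+s^{-1/\alpha})\,ds .
\]
This bound is finite because $\alpha>1$, and it does not depend on $k$. So $\partial_\xi\varphi(0,t)>0$.
\end{proof}

\begin{proposition}\label{prop:C1}
The boundary belongs to $C^1(0,\infty)$, and
\begin{equation}\label{eq:stefan}
b'(t)=-\frac{y(0,t)}{e^{b(t)-b_\infty}-Ny(0,t)},
\end{equation}
where the denominator is positive.
\end{proposition}

\begin{proof}
The denominator is $\partial_\xi\varphi(0,t)$. Since $\gamma_*<\frac12+\delta$, both $y$ and $Ny$ are continuous with values in $\X^{\gamma_*}$. We may therefore take boundary values in \eqref{eq:y}. The identity $\varphi(0,t)=0$ says that $My(0,t)=e^{b(t)-b_\infty}-1$. We obtain $y(0,t)+b'e^{b-b_\infty}=b'Ny(0,t)$ almost everywhere, which is \eqref{eq:stefan}. Its right side is continuous and $b$ is locally Lipschitz, so $b\in C^1$.
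\end{proof}

\section{The free boundary is real analytic}\label{sec:an}

Equations \eqref{eq:y} and \eqref{eq:stefan} form a closed system for $(y,b)$. Its nonlinearity is holomorphic, so we can solve it in complex time.

\begin{theorem}\label{thm:an}
Assume \eqref{eq:mart} and \eqref{H}. Then $b$ is real analytic on $(0,\infty)$. In particular, if $\sigma>0$, this holds for every L\'evy measure compatible with \eqref{eq:mart}.
\end{theorem}

\begin{proof}
Apply Proposition~\ref{prop:K} with $\gamma_1=\gamma_*$ to obtain $\gamma\in(\frac12,\gamma_*)$ and $\K,\eta,\omega$. For $z=(f,w)\in\X^\gamma\times\mathbb C$ put
\[
B(z)=-\frac{f(0)}{e^{w-b_\infty}-Nf(0)},\qquad F(z)=B(z)\,Nf .
\]
Let $z(t)=(y(t),b(t))$ and fix $t_1>0$. By Proposition~\ref{prop:C1}, the denominator of $B$ is bounded away from zero on a closed ball $\mathbb B$ with center $z(t_1)$ and some radius $2\rho>0$. By \eqref{eq:MN}, $N$ maps $\X^\gamma$ into $\X^{\gamma_*}$. So $B:\mathbb B\to\mathbb C$ and $F:\mathbb B\to\X^{\gamma_*}$ are holomorphic, bounded and Lipschitz.

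Take $\eps\in(0,t_1/2)$ so small that $z(t)$ is within $\rho$ of $z(t_1)$ for $|t-t_1|\le\eps$. Put $t_0=t_1-\eps/2$ and $y_0=y(t_0)$. The norm $\|y_0\|_{\gamma_*}$ stays bounded as $\eps\to0$. The function $\tilde y(t)=(y(t_0+t)-y_0)1_{\{t>0\}}$ is continuous and satisfies
\[
\tilde y+\partial_tM\tilde y=\big(F(z(t_0+t))-y_0\big)1_{\{t>0\}},\qquad t<\eps .
\]
By Propositions~\ref{prop:K} and \ref{prop:C1}, the function $\zeta(t)=z(t_0+t)$, $0<t<\eps$, is thus a fixed point of
\[
\mathcal T\zeta(t)=z(t_0)+t\int_0^1\Big(\K\big((1-v)t\big)\big[F(\zeta(vt))-y_0\big],\ B(\zeta(vt))\Big)\,dv .
\]
Consider $\mathcal T$ on two complete metric spaces, both with the supremum norm. The first consists of the continuous maps $(0,\eps)\to\mathbb B$. The second consists of the holomorphic maps from the sector $\{0<|t|<\eps,\ |\arg t|<\omega/2\}$ to $\mathbb B$. By dominated convergence, $\mathcal T$ preserves continuity and holomorphy. On either space the bound for $\K$ gives
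\[
\|\mathcal T\zeta-z(t_0)\|\le C\eps^\eta,\qquad\|\mathcal T\zeta_1-\mathcal T\zeta_2\|\le C\eps^\eta\|\zeta_1-\zeta_2\|,
\]
with $C$ independent of $\eps$. For small $\eps$, the map $\mathcal T$ is therefore a contraction of each space into itself. The restriction of the holomorphic fixed point to $(0,\eps)$ is a fixed point in the first space, so it equals $z(t_0+\cdot)$. Hence $b$ is analytic on $(t_0,t_0+\eps)$, which contains $t_1$.
\end{proof}

\section{Models with an irregular free boundary}\label{sec:ex}

We now show that Theorem~\ref{thm:lip} is optimal and that \eqref{H} cannot be weakened to unbounded variation. Take $r=1$ and $q=0$. Given $z_j\in(0,1]$, let $\mathcal N^j$ be independent Poisson processes with rates $\lambda_j=2/(e^{z_j}-1)$, and put
\[
X^n_t=t+\sum_{j=1}^n\big(z_j\mathcal N^j_t-2t\big).
\]
This process satisfies \eqref{eq:mart} and has drift $-d$, where $d=2n-1$. We give its value functions and boundary the index $n$, and we write $\Delta_hf(t)=f(t+h)+f(t-h)-2f(t)$.

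\begin{lemma}\label{lem:corner}
There is $t_*\in(1,3)$ such that $\liminf_{h\downarrow0}|\Delta_hb_n(t_*)|/h>0$.
\end{lemma}

\begin{proof}
We drop the index $n$ and put $\lambda=\sum_{j\le n}\lambda_j$. Let $J(x,t)=\sum_{j\le n}\lambda_jU(x+z_j,t)-1$. The definition of $\cH$ reads
\[
J=\partial_tU+d\,\partial_xU+(1+\lambda)U-\cH .
\]
By Lemma~\ref{lem:H} and the monotonicity of $U$, we have $J\le0$ for $x<b(t)$ and $J\ge0$ for $x>b(t)$. Hence $J(b(t),t)=0$.

The continuous positive function $dt-b(t)$ increases by at least $2$ on $[1,3]$. So it equals $mz_1$, for an integer $m\ge1$, at some $t_*\in(1,3)$. Suppose that $\Delta_hb(t_*)=o(h)$ along a sequence $h\downarrow0$. By Theorem~\ref{thm:lip}, along a subsequence $b(t_*\pm h)=b(t_*)\pm\beta h+o(h)$ for some $\beta\le0$. Put $x_j=b(t_*)+z_j$ and
\[
D_h(x)=u(x+\beta h,t_*+h)+u(x-\beta h,t_*-h)-2u(x,t_*).
\]
Since $U$ is locally Lipschitz and $J$ vanishes on the boundary,
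\begin{equation}\label{eq:sumD}
\sum_{j\le n}\lambda_jD_h(x_j)=o(h)\qquad\text{along the subsequence}.
\end{equation}

For small $h$ of either sign, rescale time by $\vartheta=1+h/t_*$. This multiplies the drift and the jump rates by $\vartheta$. The change of rates on $[0,t_*]$ has likelihood ratio $\vartheta^{\mathcal N}e^{-\lambda h}$, where $\mathcal N$ is the total number of jumps. Using $\tau=\tau_{x,t_*}$ in the rescaled problem gives
\[
u(x+\beta h,t_*+h)\ge\E\Big[\vartheta^{\mathcal N}e^{-\lambda h}e^{-\vartheta\tau}g\big(x+X_\tau+(\beta-d\tau/t_*)h\big)\Big],
\]
with equality at $h=0$. The function $g$ is smooth except at $0$, where $g'$ jumps up by $1$. By dominated convergence,
\begin{equation}\label{eq:kink}
\liminf_{h\downarrow0}\frac{D_h(x)}h\ge\E\big[e^{-\tau}|\beta-d\tau/t_*|;\ x+X_\tau=0\big]\ge0 .
\end{equation}
Now let $x=x_1$, and choose $\eps>0$ with $x_1-d\eps>b(t_*-\eps)$. With positive probability there are exactly $m-1$ jumps in $[0,t_*]$, all of size $z_1$ and all before time $\eps$. On this event $x_1+X_s>b(t_*-s)$ for $s\le\eps$, and $x_1+X_s=d(t_*-s)$ for $\eps\le s\le t_*$. Since $b\le0$, it follows that $\tau=t_*$ and $x_1+X_\tau=0$. As $\beta\ne d$, the expectation in \eqref{eq:kink} is positive for $x=x_1$. This contradicts \eqref{eq:sumD}.
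\end{proof}

\begin{theorem}\label{thm:ex}
\emph{(i)} There is a model driven by a Poisson process with drift in which $b$ is not differentiable at some $t>0$.

\emph{(ii)} There is a model whose paths have unbounded variation in which $b\notin C^{1,\eps}([1,3])$ for every $\eps>0$.
\end{theorem}

\begin{proof}
Part (i) is Lemma~\ref{lem:corner} with $n=1$. For (ii), note that $z_j\mathcal N^j_1-2$ has mean and variance $O(z_j)$. If $\sum_jz_j<\infty$, then $X^n$ therefore converges to a L\'evy process $X$, which satisfies \eqref{eq:mart}. It has unbounded variation because $\sum_j\lambda_jz_j=\infty$.

Fix $z_1,\dots,z_n$ and let $\sum_{j>n}z_j\to0$. We claim that $b(t)\to b_n(t)$ for $0<t<4$. By Doob's inequality, $\E\sup_{s\le4}|X_s-X^n_s|\to0$, so $U\to U_n$ uniformly on $\R\times[0,4]$. This gives $\limsup b(t)\le b_n(t)$. Suppose that $b(t)\le b_n(t)-3\eps$ along a sequence. Choose $t'\in(t,4)$ with $x:=b_n(t')>b_n(t)-\eps$. Then $b<x-2\eps$ on $[t,t']$, so
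\[
\tau_{x-\eps,t'}\ge(t'-t)\wedge\inf\{s:X_s\le-\eps\}.
\]
Since $X\to X^n$ and $X^n_s\ge-ds$, the quantity $\Theta(x-\eps,t')$ stays bounded away from zero. By \eqref{eq:shift}, so does $U(x,t')$. This contradicts $U_n(x,t')=0$ and proves the claim.

We now choose the $z_j$ inductively. Given $z_1,\dots,z_n$, Lemma~\ref{lem:corner} provides $t_n,h_n$ with $[t_n-h_n,t_n+h_n]\subset[1,3]$ and
\[
|\Delta_{h_n}b_n(t_n)|>n\,h_n^{1+1/n}.
\]
By the claim there is $\eps_n\in(0,1)$ such that the same inequality holds for $b$ whenever $\sum_{j>n}z_j\le\eps_n$. Take $z_{n+1}=\min_{k\le n}2^{k-n-1}\eps_k$. In the resulting model the inequality holds for $b$ for every $n$. This excludes any bound $|\Delta_hb|\le Ch^{1+\eps}$ on $[1,3]$.
\end{proof}

\section{Higher order regularity with a local volatility}\label{sec:loc}

The model of \cite{BX} has a finite L\'evy measure, of mass $\lambda$ say, but allows a volatility $\sigma(x,t)$. Assume that $\sigma$ is bounded away from zero and that it and all its derivatives are bounded on $\R\times[0,T]$. For $x>b(t)$ the price is a classical solution of
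\begin{equation}\label{eq:loc}
\partial_tu=A(\partial_x^2u-\partial_xu)+\mu\,\partial_xu+\I u,\qquad\I u=\int_\R u(x+z,t)\,\nu(dz)-(r+\lambda)u,
\end{equation}
where $A=\sigma^2/2$ and $\mu=r-q-\int(e^z-1)\nu(dz)$. We start from the following two properties.
\begin{itemize}
\item[(P1)] $u\in C^1(\R\times(0,T])$ and $u=1-e^x$ for $x\le b(t)$. The functions $u$, $\partial_xu$, $\partial_tu$ are bounded for $t$ away from zero.
\item[(P2)] $b\in C^1(0,T]$ and $b'=-A\,\partial_x\partial_tu/(\mu e^x-\I u)$ at $x=b(t)+$, with a positive denominator.
\end{itemize}
These are established in \cite[Section 2, Corollary 3.1, Theorem 4.1 and (5.3)]{BX} under the standing assumptions made there. Those proofs use the monotonicity of $u$ in $t$, which is automatic when $\sigma$ does not depend on time. For this reason we list (P1) and (P2) as hypotheses.

\begin{theorem}\label{thm:loc}
Under \emph{(P1)} and \emph{(P2)}, $b\in C^\infty(0,T]$, with no regularity assumption on $\nu$.
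\end{theorem}

\begin{proof}
Write $f\in\C^\ell$ if $t\mapsto f(\cdot,t)\in L^\infty(0,\infty)$ is locally of class $C^\ell$ on $(0,T]$; for $\ell=0$ we require only local boundedness. Let
\[
\mathcal P=\partial_t-A_1\partial_\xi^2-(\mu-A_1+b')\partial_\xi,\qquad A_1(\xi,t)=A(\xi+b(t),t).
\]
Fix an irrational $\gamma\in(0,1/2)$, and let $\ell$ be a nonnegative integer multiple of $\gamma$.

\textbf{Step 1.} Suppose that $b'\in C^\ell$, that $f\in\C^0$ is continuous with $f(0,t)=0$, and that $\mathcal Pf\in\C^\ell$. We claim that $f,\partial_\xi f\in\C^{\ell+\gamma}$.

For large $p$, let $E$ be the space of functions whose $W^{2,1}_p$ norms on $(j,j+1)\times I$ are bounded in $j\ge0$ for each compact interval $I\subset(0,T]$. For a function vanishing at $\xi=0$, the local $L^p$ estimates \cite[Chapter IV, \S\S9--10]{LSU} bound these norms by the $L^p$ norms of the function and of its image under $\mathcal P$ on larger rectangles. Thus $f\in E$.

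Write $\ell=m+\ell'$ with $m$ an integer and $0\le\ell'<1$. The coefficients of $\mathcal P$ are in $\C^\ell$. Applying the same estimates to backward differences in $t$ gives successively $\partial_t^jf\in E$ for $j\le m$, and then shows that the difference of $\partial_t^mf$ with step $h$ is $O(h^{\ell'})$ in $E$. By \cite[Chapter II, Lemma 3.3]{LSU}, elements of $E$ and their $\xi$-derivatives are bounded in $\C^\gamma$. So the second time differences of $\partial_t^mf$ and $\partial_t^m\partial_\xi f$ are $O(h^{\ell'+\gamma})$, uniformly in $\xi$. As $\ell+\gamma$ is not an integer, the claim follows.

\textbf{Step 2.} Let $v(\xi,t)=u(\xi+b(t),t)$ and $W(\xi,t)=\partial_tu(\xi+b(t),t)$. Both $v-1+e^b$ and $W$ vanish at $\xi=0$. From \eqref{eq:loc} and its time derivative,
\[
\mathcal P(v-1+e^b)=\I v+b'e^b,\qquad\mathcal PW=\I W+\frac{\partial_tA}{A}\big(W-\mu\,\partial_\xi v-\I v\big),
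\]
with $\partial_tA/A$ evaluated at $(\xi+b(t),t)$. Suppose that $b'\in C^\ell$ and $v,\partial_\xi v,W\in\C^\ell$. This holds for $\ell=0$ by (P1) and (P2). For $\xi\le0$ we have $v=1-e^{\xi+b(t)}$ and $W=0$. Since $\I$ is bounded on $L^\infty(\R)$ and commutes with time differences, both right sides above belong to $\C^\ell$. Step 1 gives $v,\partial_\xi v,W,\partial_\xi W\in\C^{\ell+\gamma}$, and then (P2) gives $b'\in C^{\ell+\gamma}$. The theorem follows by induction.
\end{proof}

\appendix
\section{Estimates for the Wiener--Hopf factors}

Throughout the Appendix we assume \eqref{H} and write points of $\Gamma$ as $\theta=\theta_1-i/2$.

\subsection{Proof of Lemma~\ref{lem:symbol}}\label{app:1}
By \eqref{eq:mart}, $\int_{z>1}e^z\nu(dz)<\infty$. Hence \eqref{eq:LK} gives $\psi(\theta)=\psi(\theta_1)+O(1+|\theta_1|)$ and $|\psi'(\theta)|\le C|\theta|$ on $\Gamma$. By Jensen's inequality,
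\[
\Re a(\theta)\ge\varrho:=a(-i/2)=r-\log\E e^{X_1/2}\ge\tfrac12(r+q)>0 .
\]
Since $\alpha>1$, these bounds and \eqref{H} prove (i).

For $\lambda\ge0$ and $\theta\in\Gamma$ define
\[
\kappa_\pm(\lambda,\theta)=\exp\int_0^\infty\E\big[e^{-rt}-e^{-(r+\lambda)t+i\theta X_t};\ \pm X_t>0\big]\frac{dt}t .
\]
Then $\kappa_+\kappa_-=(\lambda+a)/r$, and $1/\kappa_\pm(0,\theta)$ is the symbol of $\Pi_\pm$. Let $\widetilde\P$ be the Esscher transform of $\P$ with density $e^{X_t/2-(r-\varrho)t}$. Up to positive constant factors, $\kappa_\pm$ are the Wiener--Hopf factors of $X$ under $\widetilde\P$ with killing rate $\varrho+\lambda$. By Fristedt's formula \cite[Chapter VI]{Be}, they are exponents of killed bivariate subordinators:
\begin{equation}\label{eq:ladder}
\kappa_\pm(\lambda,\theta)=c_\pm+d_\pm\lambda\mp id'_\pm\theta_1+\int_{[0,\infty)^2}\big(1-e^{-\lambda s\pm i\theta_1z}\big)\,\Upsilon_\pm(ds,dz),
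\end{equation}
with $c_\pm>0$ and $d_\pm,d'_\pm\ge0$. Moreover, with $\kappa_\pm(\lambda):=\kappa_\pm(\lambda,-i/2)$,
\begin{equation}\label{eq:sup}
\kappa_+(\lambda)/\kappa_+(\lambda,\theta)=\widetilde\E\,e^{i\theta_1\oX_\lambda},
\end{equation}
where $\oX_\lambda$ is the supremum of $X$ up to an independent exponential time of rate $\varrho+\lambda$.

From \eqref{eq:ladder} we get $|\kappa_\pm(0,\theta)|\le C|\theta|$. Together with $\kappa_+\kappa_-=a/r$ at $\lambda=0$, this gives
\begin{equation}\label{eq:klow}
|\kappa_+(0,\theta)|\ge c|\theta|^\delta .
\end{equation}
So the Fourier transform of the finite measure $e^{x/2}\P(\oX\in dx)$ is $O((1+|\theta_1|)^{-\delta})$. Testing against a Fej\'er kernel, its mass on $[0,h]$ is at most $Ch\int_{-1/h}^{1/h}(1+|\theta_1|)^{-\delta}d\theta_1\le Ch^\delta$. This proves (ii).\qed

\subsection{Proof of Proposition~\ref{prop:K}}\label{app:2}
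Let $m_\pm(\lambda,\theta)=\kappa_\pm(0,\theta)/\kappa_\pm(\lambda,\theta)$, so that $m_+m_-=a/(\lambda+a)$. We estimate these symbols and use them to invert $1+\lambda M$.

\textbf{Step 1: real $\lambda$.} We show that, for $\lambda\ge1$ and $0<\eps\le1$,
\begin{equation}\label{eq:mreal}
|m_\pm(\lambda,\theta)|\le2,\qquad|m_+(\lambda,\theta)|\le C|\theta|^\eps\lambda^{-\eps\delta/2}.
\end{equation}
By \eqref{eq:ladder},
\[
|\kappa_\pm(\lambda,\theta)|\ge\Re\kappa_\pm(\lambda,\theta)\ge\kappa_\pm(\lambda),\qquad|\kappa_\pm(\lambda,\theta)-\kappa_\pm(0,\theta)|\le\kappa_\pm(\lambda)-\kappa_\pm(0).
\]
Hence $|1-m_\pm|\le1$ and $|m_+|\le C|\theta|/\kappa_+(\lambda)$.

Under $\widetilde\P$ the process has finite variance, so $\widetilde\E\oX_\lambda\le C\lambda^{-1/2}$ by Doob's inequality. If $\theta_1$ is a sufficiently small fixed multiple of $\lambda^{1/2}$, the right side of \eqref{eq:sup} thus has modulus at least $1/2$. For this $\theta$, \eqref{eq:klow} gives
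\[
c\lambda^{\delta/2}\le|\kappa_+(0,\theta)|\le2|\kappa_+(\lambda,\theta)|\le4\kappa_+(\lambda).
\]
So $|m_+|\le\min(2,C|\theta|\lambda^{-\delta/2})$ on $\Gamma$, which proves \eqref{eq:mreal}.

\textbf{Step 2: complex $\lambda$.} Let $\Sigma_\omega$ be the closed sector $|\arg\lambda|\le\frac\pi2+\omega$, with $0<\omega<\omega_0$. On it, $|\lambda+a(\theta)|\ge c(|\lambda|+|\theta|^\alpha)$ by Lemma~\ref{lem:symbol}(i), with $c$ independent of $\omega$. So $f_\lambda=1/(\lambda+a)$ belongs to $H^1(\Gamma)$ and depends holomorphically on $\lambda$. Consequently
\[
f_\lambda=G_+(\lambda,\cdot)+G_-(\lambda,\cdot),\qquad G_\pm(\lambda,\theta)=\int_{\pm z>0}e^{i\theta z}\rho_\lambda(z)\,dz,
\]
where $\lambda\mapsto e^{z/2}\rho_\lambda\in L^1(\R)$ is holomorphic. For $\Re\lambda\ge0$, the function $\rho_\lambda$ is the density of $\int_0^\infty e^{-(r+\lambda)t}\P(X_t\in\cdot)\,dt$. This shows that $G_\pm=\partial_\lambda\log\kappa_\pm$ for $\lambda>0$, and that
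\begin{equation}\label{eq:G1}
|G_\pm(\lambda,\theta)|\le1/\Re\lambda\qquad(\Re\lambda>0).
\end{equation}
We extend $m_\pm$ to $\Sigma_\omega$ by
\[
m_\pm(\lambda,\theta)=\exp\Big(-\int_0^\lambda G_\pm(\lambda',\theta)\,d\lambda'\Big).
\]
The identity $m_+m_-=a/(\lambda+a)$ persists. Both $m_\pm-1$ and $m_\pm^{-1}-1$ are transforms of weighted integrable functions supported in $\{\pm z\ge0\}$. So the multiplier $m_+$ and its inverse preserve support in $(-\infty,0]$, while $m_-$ and its inverse preserve support in $[0,\infty)$.

For $|\lambda|\ge1$ we have $\|f_\lambda\|_\infty+\|f_\lambda'\|_\infty\le C/|\lambda|$ and $\|f_\lambda\|_{L^1}\le C$. The functions $G_\pm$ are fixed linear combinations of $f_\lambda$ and its Hilbert transform. Splitting the singular integral at the distances $1$ and $2|\lambda|$ gives
\begin{equation}\label{eq:G2}
|G_\pm(\lambda,\theta)|\le C\log(2|\lambda|)/|\lambda| .
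\end{equation}
Now integrate $G_\pm$ along the circular arc from $|\lambda|$ to $\lambda$. Use \eqref{eq:G1} where the argument has modulus at most $\frac\pi2-\omega$, and \eqref{eq:G2} on the remaining part, whose angle is at most $2\omega$. We obtain
\begin{equation}\label{eq:mcomplex}
|m_\pm(\lambda,\theta)|\le C_\omega|\lambda|^{C_0\omega}\,|m_\pm(|\lambda|,\theta)|,\qquad\lambda\in\Sigma_\omega,\ |\lambda|\ge1,
\end{equation}
where $C_0$ does not depend on $\omega$. For $|\lambda|\le1$ the symbols $m_\pm$ are uniformly bounded.

\textbf{Step 3: the resolvent.} Let $|\gamma|<1/2$. On $\X^\gamma$ we have $1+\lambda M=1_+m_+^{-1}m_-^{-1}$. By the support properties in Step 2, its inverse is
\[
Q(\lambda)=m_-\,1_+\,m_+ ,
\]
and $Q(\lambda)f$ can be computed from any extension of $f$ to the line. Let $\gamma<\gamma_1$ and $0<\eps\le\min(1,\gamma_1-\gamma)$. Choose $\omega$ with $2C_0\omega\le\eps\delta/4$. Then \eqref{eq:mreal} and \eqref{eq:mcomplex} give
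\begin{equation}\label{eq:Q}
\|Q(\lambda)f\|_\gamma\le C(1+|\lambda|)^{-\eta}\|f\|_{\gamma_1},\qquad\lambda\in\Sigma_\omega,
\end{equation}
with $\eta=\eps\delta/4$.

Suppose now that $\gamma_1>1/2$. Taking $\eps=\gamma_1-\frac12$, we have \eqref{eq:Q} for all $\gamma\in[0,\frac12)$, with the same $\eta$ and $\omega$. The identity $Q=1-\lambda MQ$ and \eqref{eq:MN} show that $Q$ is holomorphic as an operator on $\X^{\gamma_1}$, and that $\|Q(\lambda)f\|_{\gamma_1}\le C(1+|\lambda|)\|f\|_{\gamma_1}$. Let $\vartheta=\eta/(2+2\eta)$. The interpolation inequality
\[
\|Qf\|_{(1-\vartheta)\gamma+\vartheta\gamma_1}\le C\|Qf\|_\gamma^{1-\vartheta}\|Qf\|_{\gamma_1}^\vartheta
\]
yields \eqref{eq:Q} with the index $(1-\vartheta)\gamma+\vartheta\gamma_1$ on the left and with $\eta/2$ in place of $\eta$. This index lies in $(\frac12,\gamma_1)$ when $\gamma$ is close to $1/2$.

\textbf{Step 4: the kernel.} In either case put
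\[
\K(t)=\frac1{2\pi i}\int_{\partial\Sigma_\omega}e^{\lambda t}Q(\lambda)\,d\lambda,\qquad|\arg t|<\omega/2,
\]
with the contour oriented upwards. On the contour $|e^{\lambda t}|\le e^{-c|\lambda||t|}$. So \eqref{eq:Q} shows that $\K$ is holomorphic and that $\|\K(t)\|\le C|t|^{\eta-1}$. By Cauchy's formula its Laplace transform is $Q$. In particular, the kernels for different pairs of indices agree on their common domain.

Finally, let $y$ and $F$ be as in the proposition and let $T'<T$. Take a smooth $\chi$ equal to $1$ on $(-\infty,T']$ and to $0$ near $[T,\infty)$. Then $\chi y+\partial_tM(\chi y)=F_1$ on the whole time axis, where $F_1=\chi F+\chi'My$. Taking Laplace transforms in a space $\X^{\gamma'}$ with $\gamma'$ close to $-1/2$ gives $\widehat{\chi y}=Q\widehat{F_1}$, that is, $\chi y=\K*F_1$. For $t<T'$ this is the asserted formula.\qed

\end{document}
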